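\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}

\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\dbar}{\overline{\partial}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}

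\begin{document}

\title{Groupoid cocycles and closed derivations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For the semi-group defined by a conditionally negative type function on a groupoid, we show that every positive power of the generator has a $*$-algebra as its domain, that Renault's description of the Sauvageot pair holds on the whole domain of the generator, and that the derivation is closable. This is true for complex valued functions, for Fell bundles, and in every quotient of the full C*-algebra on which the semi-group acts. It applies to all completely positive contraction semi-groups which fix a regular maximal abelian subalgebra of a separable C*-algebra.
\end{abstract}
\maketitle

\section{Introduction and preliminaries}

\noindent Let $T_t=e^{-t\Delta}$ be a strongly continuous semi-group of completely positive contractions of a C*-algebra $A$. Starting from a dense $*$-subalgebra $\cA\subset\dom\Delta$, J.-L. Sauvageot \cite{sau} writes the form
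\begin{equation}\label{form}
\cL(a,b)=\tfrac12\,[a^*\Delta(b)+\Delta(a^*)b-\Delta(a^*b)]
\end{equation}
as $\la\partial a,\partial b\ra$, where $\partial$ is a derivation of $\cA$ into a C*-correspondence $\cE$. J. Renault computed the pair $(\cE,\partial)$ in \cite[Theorem 4.6]{ren} when $A=C^*(G)$ is the C*-algebra of a groupoid, $\Delta$ is the multiplication by a real conditionally negative type function $\psi$, and $\cA=C_c(G)$: the derivation is the multiplication by the cocycle of $\psi$. This leaves two analytic questions. The first is how large $\cA$ can be, since the domain of a generator need not be an algebra (see \cite{arv} for this issue on $B(H)$). The second is whether $\partial$ is closable. In \cite[Proposition 4.3]{ren} this is proved for the reduced norm, whereas the Sauvageot pair is computed for the full norm. Closability is not automatic. We shall see that it can fail for Sauvageot's derivation in general, and for the derivation of a cocycle when the norm lies between the reduced and the full ones.

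We answer both questions in Theorem \ref{main}. The whole domain of $\Delta$ is a $*$-algebra, the derivation of the cocycle is closable, and its closure $\dbar$ gives the Sauvageot pair over $\dom\Delta$. Moreover $\|\dbar a\|^2\le4\|a\|\|\Delta a\|$, and $4$ is the best constant. The function $\psi$ may be complex valued, and $A$ may be the full or the reduced C*-algebra of a Fell bundle over $G$, or any other quotient to which the semi-group descends. In fact, Theorem \ref{leibniz} shows that $\dom\Delta^\sigma$ is a $*$-algebra for every real $\sigma>0$ and that
\begin{equation}\label{KP}
\|\Delta^\sigma(ab)\|\le C_\sigma\big(\|\Delta^\sigma a\|\,\|b\|+\|a\|\,\|\Delta^\sigma b\|\big),
\end{equation}
with an explicit constant depending on $\sigma$ alone. Theorem \ref{masa} is a converse: a semi-group which fixes a regular maximal abelian subalgebra pointwise is always of this kind. For such semi-groups, Sauvageot's hypothesis on the domain can therefore be dropped.

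The closest earlier results are the following. For the Laplacian of $\R^d$, and with a constant allowed to depend on $d$, \eqref{KP} is the endpoint Kato--Ponce inequality, asked for in \cite{gmn} and proved by J. Bourgain and D. Li \cite{bl}. Our constant is independent of $d$. The form \eqref{form} on $C_0(X)$ was studied by J.-P. Roth \cite{roth}, and F. K\"uhn \cite{kuhn} shows that the domain of a L\'evy generator on $C_0(\R^d)$ is an algebra under growth conditions on its symbol. In the non-commutative setting, closable derivations are available for symmetric semi-groups at the level of $L^2$ spaces \cite{cs,vw}, including those of twisted measured groupoids \cite{kw}; gradients of Fourier and Schur multipliers on von Neumann algebras and their $L^p$ spaces are studied in \cite{ak}. Here there is no symmetry and no reference state, and all estimates are in C*-norm. Our main tool, Lemma \ref{expansion}, adapts the expansion in iterated gradients of Bakry--\'Emery theory \cite{be,led}. Its first order part is the condition $\Gamma_2\ge0$, used for Fourier multipliers on discrete groups by M. Junge and T. Mei \cite{jm}. Sections 2 and 3 extend the constructions of \cite{ren} to the generality we need; the main results are in Sections 4 and 5.

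Throughout, $G$ is a second countable locally compact Hausdorff groupoid with Haar system $(\lambda^x)$. We put $G^x=r^{-1}(x)$ and $G_x=s^{-1}(x)$, and $\lambda_x$ is the image of $\lambda^x$ under inversion. Hilbert bundles are complex and continuous \cite{fd}, and inner products are linear in the second variable. The action of $\gamma$ on a $G$-Hilbert bundle is written $L(\gamma)$. We fix an upper semicontinuous Fell bundle $\cB$ over $G$ (see \cite{mw}) which is saturated: $\cB_\gamma\cB_{\gamma'}$ is total in $\cB_{\gamma\gamma'}$. This covers twists and crossed products; the setting of \cite{ren} is $\cB=G\times\C$. The convolution algebra $\cC=C_c(G,\cB)$ carries the norm
$$\|f\|_I=\sup_x\max\Big(\int\|f\|\,d\lambda^x,\int\|f\|\,d\lambda_x\Big),$$
and $C^*(G,\cB)$ is its completion for the largest C*-norm dominated by $\|\cdot\|_I$. We write $fg$ for convolution and $\varphi\cdot f$ for the pointwise product by a function $\varphi$.

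\section{Conditionally negative type functions}

We first remove the assumption that $\psi$ is real from the GNS construction of \cite[Section 2]{ren}.

\begin{definition}
A continuous function $\psi:G\to\C$ is \emph{conditionally of negative type} (CNT) if it vanishes on $G^{(0)}$, satisfies $\psi(\gamma^{-1})=\overline{\psi(\gamma)}$, and
$\sum_{j,k}\overline{z_j}z_k\psi(\gamma_j^{-1}\gamma_k)\le0$
whenever $\gamma_1,\dots,\gamma_n$ have the same range and $z_1,\dots,z_n\in\C$ have sum $0$.
\end{definition}

\begin{proposition}\label{gns}
Let $\psi$ be CNT. There exist a $G$-Hilbert bundle $E$ and a continuous section $c$ of $r^*E$ such that $c(\gamma\gamma')=c(\gamma)+L(\gamma)c(\gamma')$, the set $c(G^x)$ is total in $E_x$ for every $x$, and
\begin{equation}\label{key}
\psi(\gamma)=\overline{\psi(\eta)}+\psi(\eta\gamma)-2\,(c(\eta)|c(\eta\gamma))\qquad\text{if } s(\eta)=r(\gamma).
\end{equation}
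\end{proposition}

\begin{proof}
Let $E_x$ be the separated completion of the space of finitely supported functions on $G^x$ with sum $0$, for the form
$$(z|z')=-\tfrac12\sum_{\gamma,\gamma'}\overline{z(\gamma)}z'(\gamma')\psi(\gamma^{-1}\gamma').$$
Let $L(\gamma)$ be induced by left translation, and let $c(\gamma)$ be the class of the difference of point masses $\epsilon_\gamma-\epsilon_{r(\gamma)}$. The algebraic assertions are immediate, and \eqref{key} shows that $(c(\gamma)|c(\gamma'))$ is jointly continuous.

For $h\in C_c(G)$, put $e_h(x)=\int h(\gamma)c(\gamma)\,d\lambda^x(\gamma)$. The inner products of these sections are continuous, and their values are dense in each $E_x$ because $\lambda^x$ has full support. They define a Hilbert bundle topology on $E$ by \cite[II.13.18]{fd}. A section $u$ of $r^*E$ is continuous as soon as $\|u\|$ and all the $(u|e_h\circ r)$ are, since all the functions $\|u-e_h\circ r\|$ are then continuous. This test applies to $c$ and to
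$$\gamma\mapsto L(\gamma)e_h(s(\gamma))=\int h(\gamma')\big(c(\gamma\gamma')-c(\gamma)\big)\,d\lambda^{s(\gamma)}(\gamma').$$
As the $L(\gamma)$ are isometries, the action is continuous.
\end{proof}

We call $c$ the \emph{cocycle of} $\psi$. Note that $\re\psi=\|c\|^2\ge0$. For real $\psi$, the pair $(E,c)$ is the complexification of that of \cite[Theorem 2.16]{ren}. The next lemma is Schoenberg's classical argument. Powers are taken with the principal branch.

\begin{lemma}\label{schoenberg}
Let $\psi$ be CNT. Then $e^{-t\psi}$ is of positive type for $t\ge0$, and $\psi^\alpha$ is CNT for $0<\alpha<1$.
\end{lemma}

\begin{proof}
Exponentiating \eqref{key} gives
\begin{equation}\label{exp}
e^{-t\psi(\gamma)}=\overline{e^{-t\psi(\eta)}}\,e^{-t\psi(\eta\gamma)}\sum_{k\ge0}\frac{(2t)^k}{k!}\big(c(\eta)^{\otimes k}\,\big|\,c(\eta\gamma)^{\otimes k}\big),
\end{equation}
which proves the first assertion. Hence $1-e^{-t\psi}$ is CNT, and the second assertion follows from the formula
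$z^\alpha=\frac{\alpha}{\Gamma(1-\alpha)}\int_0^\infty(1-e^{-tz})\,t^{-1-\alpha}dt$, valid for $\re z\ge0$.
\end{proof}

\section{Correspondences and semi-groups}

\subsection{Fell bundles and correspondences}
The following construction is given for the trivial bundle in \cite[Section 3]{ren}, where it is credited to P.-Y. Le Gall.

Let $F$ be a $G$-Hilbert bundle. The C*-modules $F_{r(\gamma)}\otimes\cB_\gamma$ over $\cB_{s(\gamma)}$ form an upper semicontinuous Banach bundle $r^*F\otimes\cB$. Its topology is defined, by \cite[Proposition 2.4]{bue}, by the sections
$$e\otimes f:\gamma\mapsto e(r(\gamma))\otimes f(\gamma),$$
where $e$ is a continuous section of $F$ and $f\in\cC$. By a partition of unity, these span a dense subspace of $C_c(G,r^*F\otimes\cB)$ for the inductive limit topology, hence for $\|\cdot\|_I$. For $b'\in\cB_\eta$, the formulas
\begin{gather*}
b'(v\otimes b)=L(\eta)v\otimes b'b,\qquad (v\otimes b)b'=v\otimes bb',\\
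(v\otimes b)^*(v'\otimes b')=(v|v')\,b^*b',
\end{gather*}
whenever they make sense, define continuous contractive products between fibers. For $f\in\cC$ and $\xi,\xi'\in C_c(G,r^*F\otimes\cB)$, we put
\begin{align*}
f\xi(\gamma)&=\int f(\eta)\,\xi(\eta^{-1}\gamma)\,d\lambda^{r(\gamma)}(\eta),\\
\xi f(\gamma)&=\int \xi(\eta)\,f(\eta^{-1}\gamma)\,d\lambda^{r(\gamma)}(\eta),\\
\la\xi,\xi'\ra(\gamma)&=\int\xi(\eta)^*\,\xi'(\eta\gamma)\,d\lambda_{r(\gamma)}(\eta).
\end{align*}
As for convolution, Fubini's theorem and the invariance of $\lambda$ show that these operations are contractive for $\|\cdot\|_I$ and define a bimodule with a hermitian $\cC$-valued form, such that $\la\xi,\xi'f\ra=\la\xi,\xi'\ra f$ and $\la f\xi,\xi'\ra=\la\xi,f^*\xi'\ra$.

\begin{proposition}
The form $\la\cdot,\cdot\ra$ is positive in $C^*(G,\cB)$, and the resulting completion of $C_c(G,r^*F\otimes\cB)$ is a C*-correspondence from $C^*(G,\cB)$ to itself.
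\end{proposition}

\begin{proof}
Let $\xi=\sum_{j=1}^ne_j\otimes f_j$, and let $[h_{jk}]$ be the positive square root of the matrix of continuous functions $[(e_j|e_k)]$. Then $\la\xi,\xi\ra=\sum_jg_j^*g_j$, where $g_j=\sum_k(h_{jk}\circ r)\cdot f_k$. Positivity follows by density. Write $\|\xi\|=\|\la\xi,\xi\ra\|^{1/2}$, so that $\|\xi\|\le\|\xi\|_I$.

Let $f\in\cC$, $p=f^*f$ and $\|\xi\|\le1$. Repeated use of the Cauchy--Schwarz inequality gives
$$\|p\xi\|^{2^n}\le\|p^{2^n}\xi\|\le\|p\|_I^{2^n}\|\xi\|_I$$
for all $n$. Hence $\|f\xi\|^2\le\|p\xi\|\le\|f\|_I^2$. The left action is thus a $\|\cdot\|_I$-contractive $*$-homomorphism into the adjointable operators, and it extends to $C^*(G,\cB)$.
\end{proof}

Let $q:C^*(G,\cB)\to A$ be a quotient map. We denote by $\cE_A(F)$ the separated completion of $C_c(G,r^*F\otimes\cB)$ for the inner product $q(\la\cdot,\cdot\ra)$. It is a right C*-module over $A$. It also has a left action of $C^*(G,\cB)$, which need not factor through $A$. We usually omit $q$; thus $\|f\|$ means $\|q(f)\|$.

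\subsection{Admissible quotients}
Let $\psi$ be CNT. For $f\in\cC$, put $T_tf=e^{-t\psi}\cdot f$.

\begin{definition}
A quotient $A$ of $C^*(G,\cB)$ is \emph{admissible} for $\psi$ if $\|T_tf\|\le\|f\|$ in $A$ for all $f\in\cC$ and $t\ge0$.
\end{definition}

\begin{proposition}\label{admissible}
The full and the reduced C*-algebras of $\cB$ are admissible for every $\psi$. If $A$ is admissible for $\psi$, then
\begin{enumerate}
\item $(T_t)$ defines a strongly continuous semi-group of completely positive contractions of $A$;
\item its generator $-\Delta$ satisfies $\Delta f=\psi\cdot f$ for $f\in\cC$, and $\cC$ is a core for $\Delta^n$ for every integer $n\ge1$;
\item $A$ is admissible for $\psi^\alpha$ when $0<\alpha<1$, and the corresponding generator is $-\Delta^\alpha$.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix $t$. By Lemma \ref{schoenberg} and \cite[Proposition 2.4]{ren}, we have $e^{-t\psi(\gamma)}=(e(r(\gamma))|L(\gamma)e(s(\gamma)))$ for a continuous section $e$ of a $G$-Hilbert bundle $F$. The vectors $e(x)$ have norm $1$. For $f,g,g'\in\cC$,
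$$g^*(T_tf)g'=\la e\otimes g,\,f(e\otimes g')\ra,\qquad\la e\otimes g,e\otimes g\ra=g^*g.$$
Therefore $T_t$ is a completely positive contraction of $C^*(G,\cB)$.

The reduced norm is $\sup_x\|\pi_x(f)\|$, where $\pi_x$ acts on the C*-module $H_x=L^2(G_x,\cB,\lambda_x)$ by
$\pi_x(f)\zeta(\gamma)=\int f(\gamma\eta^{-1})\zeta(\eta)\,d\lambda_x(\eta)$.
The formula $V\zeta(\gamma)=L(\gamma)^{-1}e(r(\gamma))\otimes\zeta(\gamma)$ defines an isometric map of $H_x$ into $F_x\otimes H_x$, and
$$\la\zeta,\pi_x(T_tf)\zeta'\ra=\la V\zeta,(1\otimes\pi_x(f))V\zeta'\ra.$$
So the reduced algebra is admissible too.

Now let $A$ be admissible. Complete positivity passes to the quotient. For $f\in\cC$, the map $t\mapsto T_tf$ is differentiable for $\|\cdot\|_I$, with derivative $-\psi\cdot f$ at $0$. The operator $(1+\Delta)^{-n}$ is an isomorphism of $A$ onto $\dom\Delta^n$ with its graph norm, and it maps $\cC$ onto $\cC$. This proves (i) and (ii). For (iii), recall from \cite[IX.11]{yos} that there are probability measures $\mu_t$ on $[0,\infty)$ such that $e^{-tz^\alpha}=\int e^{-\tau z}d\mu_t(\tau)$ for $\re z\ge0$, and that $-\Delta^\alpha$ is the generator of the contraction semi-group $\int T_\tau\,d\mu_t(\tau)$. On $\cC$, this semi-group is the multiplication by $e^{-t\psi^\alpha}$.
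\end{proof}

For $\sigma>0$, we put $\Delta^\sigma=(\Delta^{\sigma/n})^n$ with $n=\lceil\sigma\rceil$. By (ii) and (iii), this operator is the closure of $f\mapsto\psi^\sigma\cdot f$.

\section{Derivations}

Unless otherwise stated, $\psi$ is a CNT function with cocycle $c:G\to r^*E$, and $A$ is admissible for $\psi$.

\subsection{Closability}
A continuous section $u$ of $r^*F$, where $F$ is a $G$-Hilbert bundle, defines a map
$$D_u:\cC\to\cE_A(F),\qquad D_uf(\gamma)=u(\gamma)\otimes f(\gamma).$$
If $u$ is a cocycle, the identity $u(\gamma)=u(\eta)+L(\eta)u(\eta^{-1}\gamma)$ gives $D_u(fg)=(D_uf)g+f(D_ug)$. We put
$$\partial_k=i^kD_{c^{\otimes k}}:\cC\to\cE_A(E^{\otimes k}).$$
Thus $\partial_0f=f$, and $\partial=\partial_1$ is the derivation considered in \cite{ren}. We say that $D_u$ is \emph{closable} if $f_n\to0$ in $A$ and $D_uf_n\to\xi$ imply $\xi=0$. In that case $D_uf$ depends only on the image of $f$ in $A$.

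\begin{lemma}\label{expansion}
For $f\in\cC$ and $t>0$, we have the norm convergent expansion
$$T_t\la D_uf,D_uf\ra=\sum_{k\ge0}\frac{(2t)^k}{k!}\la D_{u\otimes c^{\otimes k}}T_tf,\,D_{u\otimes c^{\otimes k}}T_tf\ra.$$
Consequently,
\begin{equation}\label{gradient}
\|D_uT_tf\|\le\|D_uf\|\qquad\text{and}\qquad\|\partial_kT_tf\|\le\sqrt{k!}\,(2t)^{-k/2}\|f\|.
\end{equation}
\end{lemma}

\begin{proof}
The value of the left-hand side at $\gamma$ is
$$\int e^{-t\psi(\gamma)}\,(u(\eta)|u(\eta\gamma))\,f(\eta)^*f(\eta\gamma)\,d\lambda_{r(\gamma)}(\eta).$$
Insert \eqref{exp}. That series converges uniformly for $\eta,\eta\gamma\in\supp f$, so the expansion holds for $\|\cdot\|_I$. All its terms are positive in $A$, and its sum has norm at most $\|D_uf\|^2$. The term $k=0$ gives the first inequality. For the second, take the section $u=1$ of the trivial line bundle and keep the $k$-th term.
\end{proof}

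\begin{proposition}\label{closable}
\begin{enumerate}
\item Each $\partial_k$ is closable.
\item Let $u$ be any continuous cocycle with values in any $G$-Hilbert bundle. Then $D_u$ is closable for the full and for the reduced C*-algebra.
\end{enumerate}
\end{proposition}

\begin{proof}
We claim that $D_u$ is closable whenever there are constants $M_t$, $t>0$, such that $\|D_uT_tf\|\le M_t\|f\|$ for $f\in\cC$. Suppose that $f_n\to0$ and $D_uf_n\to\xi$. By the first inequality of \eqref{gradient},
$$\|D_uT_tf_n\|\le\|D_u(f_n-f_m)\|+M_t\|f_m\|.$$
Let $m\to\infty$ and then $t\to0$. Since $D_uT_tf_n\to D_uf_n$ for $\|\cdot\|_I$, we obtain $\|D_uf_n\|\le\|D_uf_n-\xi\|$. Hence $\xi=0$. The claim and the second inequality of \eqref{gradient} give (i).

For (ii), take $\psi=\|u\|^2$. Since $\psi(\gamma^{-1}\gamma')=\|u(\gamma')-u(\gamma)\|^2$, this function is CNT and its cocycle satisfies $(c(\gamma)|c(\gamma'))=\re\,(u(\gamma)|u(\gamma'))$. If $\bar u$ denotes $u$ viewed as a section of the conjugate bundle, then
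$$\la D_uf,D_uf\ra+\la D_{\bar u}f,D_{\bar u}f\ra=2\la\partial f,\partial f\ra.$$
Both algebras are admissible, so the claim applies with $M_t=t^{-1/2}$.
\end{proof}

\begin{example}
Assertion (ii) fails for intermediate norms. Let $G$ be the free group on $x,y$, and give its group algebra the norm $\max(\|f\|_r,|\varepsilon(f)|)$, where $\varepsilon$ is the trivial character. Let $u:G\to\Z$ be the homomorphism with $u(x)=1$ and $u(y)=0$. The element $p=\frac14(x+x^{-1}+y+y^{-1})$ has $\|p\|_r<1$ because $G$ is not amenable. Put $f_n=(x-1)p^n$. Then $f_n\to0$. By the Leibniz rule, $\|D_uf_n\|_r\to0$ and $\varepsilon(D_uf_n)=1$. So $D_uf_n$ has a non-zero limit.
\end{example}

\subsection{The domains of the powers of the generator}
We next integrate \eqref{gradient} to obtain inequalities of Landau--Kolmogorov type.

\begin{proposition}\label{landau}
Let $f\in\cC$.
\begin{enumerate}
\item $\|\partial f\|^2\le4\,\|f\|\,\|\Delta f\|$.
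\item Let $n\ge1$ and $j,k\ge0$ be integers with $j+k\le n$, and put $\theta=(j+k/2)/n$. Then, with the convention $0^0=1$,
$$\|\partial_k\Delta^jf\|\le2^{1+j-k/2}\,8^n\,\|f\|^{1-\theta}\,\|\Delta^nf\|^\theta.$$
\end{enumerate}
\end{proposition}

\begin{proof}
The integrals below converge uniformly on $\supp f$, so that $\partial_k$ passes under the integral sign. From $f=T_\tau f+\int_0^\tau T_t\Delta f\,dt$ and \eqref{gradient}, we get
$$\|\partial f\|\le(2\tau)^{-1/2}\|f\|+(2\tau)^{1/2}\|\Delta f\|.$$
Taking the infimum over $\tau>0$ gives (i).

Let $R=(1+\Delta)^{-1}$. It acts on $\cC$ as the multiplication by $(1+\psi)^{-1}$, and we have $\|R\|\le1$ and $\|\Delta R\|\le2$. For $k\ge1$, the formula $R^k=\frac1{(k-1)!}\int_0^\infty t^{k-1}e^{-t}T_t\,dt$ and \eqref{gradient} give
$$\|\partial_kR^kf\|\le\frac{\sqrt{k!}\;\Gamma(k/2)}{2^{k/2}(k-1)!}\,\|f\|=2^{1-k/2}\,\frac{\Gamma(1+k/2)}{\sqrt{k!}}\,\|f\|\le2^{1-k/2}\|f\|.$$
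The last step is the Cauchy--Schwarz inequality for the measure $e^{-t}dt$. The final bound also holds for $k=0$.

Put $M=\max(\|f\|,\|\Delta^nf\|)$. For $0\le l\le n$, the operator $\Delta^lR^n=(\Delta R)^lR^{n-l}$ has norm at most $2^n$. Applying it to $f$ and to $\Delta^nf$, we see that $\|\Delta^lR^nf\|\le2^nM$ for $0\le l\le2n$. Therefore
$$\|(1+\Delta)^nf\|=\Big\|\sum_{l=0}^{2n}\binom{2n}{l}\Delta^lR^nf\Big\|\le8^nM.$$
The factorization $\partial_k\Delta^jf=(\partial_kR^k)(\Delta R)^jR^{n-j-k}(1+\Delta)^nf$ now gives $\|\partial_k\Delta^jf\|\le2^{1+j-k/2}8^nM$. We apply this to the function $\tau\psi$, where $\tau>0$. Its cocycle is $\sqrt\tau\,c$ and $A$ is still admissible, so
$$\tau^{n\theta}\|\partial_k\Delta^jf\|\le2^{1+j-k/2}\,8^n\max(\|f\|,\tau^n\|\Delta^nf\|).$$
Choose $\tau^n=(\|f\|+\epsilon)/(\|\Delta^nf\|+\epsilon)$ and let $\epsilon\to0$.
\end{proof}

\begin{theorem}\label{leibniz}
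Let $\psi$ be CNT and let $A$ be admissible for $\psi$. For every $\sigma>0$, the domain of $\Delta^\sigma$ is a $*$-subalgebra of $A$, and \eqref{KP} holds for all $a,b\in\dom\Delta^\sigma$. One can take $C_\sigma=5$ if $\sigma\le1$, and $C_\sigma=4\cdot320^{\lceil\sigma\rceil}$ in general.
\end{theorem}

\begin{proof}
Let $n=\lceil\sigma\rceil$. By Proposition \ref{admissible}(iii), we may replace $\psi$ by $\psi^{\sigma/n}$ and assume that $\sigma=n$. Let $f,g\in\cC$. Raise \eqref{key} to the $n$-th power, multiply by $f(\eta)^*g(\eta\gamma)$ and integrate with respect to $\lambda_{r(\gamma)}$. This gives
\begin{equation}\label{trinomial}
\Delta^n(f^*g)=\sum_{j+k+l=n}\frac{n!}{j!\,k!\,l!}\,(-2)^k\,\la\partial_k\Delta^jf,\,\partial_k\Delta^lg\ra.
\end{equation}
Put $X=\|\Delta^nf\|\|g\|$ and $Y=\|f\|\|\Delta^ng\|$. In each term, the exponents $\theta=(j+k/2)/n$ and $(l+k/2)/n$ have sum $1$. Hence Proposition \ref{landau}(ii) gives
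$$2^k\,\|\partial_k\Delta^jf\|\,\|\partial_k\Delta^lg\|\le4\cdot64^n\,2^{j+l}\,X^\theta Y^{1-\theta}\le4\cdot64^n\,2^{j+l}(X+Y).$$
Since $\sum\frac{n!}{j!k!l!}2^{j+l}=5^n$, we obtain $\|\Delta^n(f^*g)\|\le4\cdot320^n(X+Y)$. When $n=1$, Proposition \ref{landau}(i) gives instead
$$\|\Delta(f^*g)\|\le X+Y+8\sqrt{XY}\le5(X+Y).$$
As $\Delta^n$ commutes with the involution, \eqref{KP} holds on $\cC$. The product of $\cC$ is thus a bounded bilinear map for the graph norm of $\Delta^n$. Since $\Delta^n$ is closed and $\cC$ is a core, $\dom\Delta^n$ is stable under products and the inequality extends to it.
\end{proof}

\begin{remark}
For $G=\R^d$ and $\psi(\gamma)=|\gamma|^2$, we have $A=C_0(\R^d)$, and we obtain the inequality of \cite{bl} for the fractional Laplacian with a constant independent of $d$. The exponential growth of $C_\sigma$ cannot be avoided: $G=\Z$, $\psi(m)=m^2$ and $a=b=\epsilon_1$ give $C_\sigma\ge4^\sigma/2$.
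\end{remark}

\subsection{The Sauvageot pair}
We recall the object constructed in \cite{sau}, in the form given in \cite[Theorem 4.4]{ren}.

\begin{definition}
Let $-\Delta$ generate a strongly continuous semi-group of completely positive contractions of a C*-algebra $A$, and let $\cA\subset\dom\Delta$ be a dense $*$-subalgebra. A \emph{Sauvageot pair over} $\cA$ consists of an $(A,A)$-correspondence $\cE$ and a derivation $\delta:\cA\to\cE$ such that $\la\delta a,\delta b\ra=\cL(a,b)$ for $a,b\in\cA$, and $\delta(\cA)A$ is total in $\cE$.
\end{definition}

Such a pair is unique up to isomorphism. Indeed, if $(\cE',\delta')$ is another one, then $\delta(a)b\mapsto\delta'(a)b$ preserves inner products, and the left action is determined by the Leibniz rule. For a general semi-group, $\delta$ need not be closable, even when $\cA$ is an invariant core. The following example uses the boundary functional of the shift on the half-line, a familiar source of singular generators (see \cite{shw}).

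\begin{example}
Let $A=\mathcal O_\infty$ be generated by the creation operators $\ell(h)$, $h\in L^2(0,\infty)$, on the full Fock space, so that $\ell(h)^*\ell(k)=(h|k)1$. Let $S_t$ be the right shift of $L^2(0,\infty)$, let $W_t=\bigoplus_nS_t^{\otimes n}$, and put $T_ta=W_t^*aW_t$. On a monomial $\ell(h_1)\cdots\ell(h_m)\ell(k_1)^*\cdots\ell(k_n)^*$, the map $T_t$ applies $S_t^*$ to each entry. Hence $(T_t)$ is a strongly continuous semi-group of unital completely positive maps of $A$. The monomials with entries in the Sobolev space $H^1(0,\infty)$ span a dense invariant $*$-subalgebra $\cA\subset\dom\Delta$, which is therefore a core. We have $\Delta\ell(h)=-\ell(h')$, so
$$\cL(\ell(h),\ell(k))=-\tfrac12\big[(h|k')+(h'|k)\big]1=\tfrac12\,\overline{h(0)}\,k(0)\,1.$$
For $h_n(x)=e^{-nx}$, it follows that $\ell(h_n)\to0$, while $\delta(\ell(h_n))$ is a non-zero vector independent of $n$.
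\end{example}

We can now prove the main theorem. Its assertion (iii), for real $\psi$, $A=C^*(G)$ and $\cA=C_c(G)$, is \cite[Theorem 4.6]{ren}.

\begin{theorem}\label{main}
Let $\cB$ be a saturated Fell bundle over $G$ and let $\psi:G\to\C$ be a CNT function with cocycle $c:G\to r^*E$. Let $A$ be the full or the reduced C*-algebra of $\cB$, or any other admissible quotient, and let $-\Delta$ be the generator of $(T_t)$ on $A$. Then
\begin{enumerate}
\item $\dom\Delta$ is a $*$-subalgebra of $A$, and $\cE_A(E)$ is an $(A,A)$-correspondence;
\item $\partial$ is closable, its closure $\dbar$ is a derivation whose domain contains $\dom\Delta$, and
$$\|\dbar a\|^2\le4\,\|a\|\,\|\Delta a\|\qquad(a\in\dom\Delta);$$
\item if $\cA$ is $\dom\Delta$, or any $*$-subalgebra which is a core for $\Delta$, then the Sauvageot pair over $\cA$ is $(\cE_A(E),\dbar|_\cA)$, and the closure of its derivation is $\dbar$.
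\end{enumerate}
\end{theorem}

\begin{proof}
The domain of $\Delta$ is a $*$-algebra by Theorem \ref{leibniz}, and $\partial$ is closable by Proposition \ref{closable}. By Proposition \ref{landau}(i), $\partial$ is continuous for the graph norm of $\Delta$. Since $\cC$ is a core for $\Delta$, we get $\dom\Delta\subset\dom\dbar$ and the inequality of (ii). We also see that every core for $\Delta$ is a core for $\dbar$. For $n=1$, \eqref{trinomial} says that $\cL(f,g)=\la\partial f,\partial g\ra$ on $\cC$. Both sides are continuous for the graph norm, so $\cL(a,b)=\la\dbar a,\dbar b\ra$ on $\dom\Delta$.

Let us show that $\partial(\cC)\cC$ is total in $\cE_A(E)$. Let $\Lambda$ be the linear span of the sections
$$\gamma\mapsto h(\gamma)\int c(\eta)\otimes f(\eta)g(\eta^{-1}\gamma)\,d\lambda^{r(\gamma)}(\eta),\qquad h\in C(G),\quad f,g\in\cC.$$
On the compact set of composable pairs in $\supp f\times\supp g$, the function $(\eta,\eta')\mapsto h(\eta\eta')$ is a uniform limit of sums of products $h_1(\eta)h_2(\eta')$. So $\Lambda$ lies in the $\|\cdot\|_I$-closed span of $\partial(\cC)\cC$. Fix $\gamma\in G$ and $\eta\in G^{r(\gamma)}$. By concentrating $f$ near $\eta$, we see that the closure of $\{\xi(\gamma):\xi\in\Lambda\}$ contains $c(\eta)\otimes bb'$ for all $b\in\cB_\eta$ and $b'\in\cB_{\eta^{-1}\gamma}$. Since $\cB$ is saturated and $c(G^{r(\gamma)})$ is total, this closure is the whole fiber. As $\Lambda$ is a $C(G)$-module, a partition of unity shows that it is dense in $C_c(G,r^*E\otimes\cB)$ for the inductive limit topology. Thus $\partial(\cC)\cC$ is total, and so is $\dbar(\cA)A$ for every core $\cA$ of $\dbar$.

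It remains to prove that the left action factors through $A$, for then $\dbar$ is the closure of a derivation into a Banach $A$-bimodule, hence a derivation. There is nothing to prove for the full algebra $\tilde A=C^*(G,\cB)$. Denote by $\tilde\Delta$ and $\tilde\partial$ the operator $\Delta$ and the closed derivation in that case. Let $J$ be the kernel of $q:\tilde A\to A$, and let $Q:\cE_{\tilde A}(E)\to\cE_A(E)$ be the canonical contraction, which is an $\tilde A$-bimodule map. Because $\partial$ is closable for $A$, we have $Q\tilde\partial d=0$ for all $d\in J\cap\dom\tilde\partial$. For such a $d$ and for $f\in\cC$,
$$d\,\partial f=Q\tilde\partial(df)-(Q\tilde\partial d)f=0.$$
By admissibility, $J$ is invariant under the semi-group. Hence $J\cap\dom\tilde\Delta$, which is contained in $J\cap\dom\tilde\partial$, is dense in $J$. Therefore $J$ annihilates $\partial(\cC)\cC$, and with it $\cE_A(E)$.
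\end{proof}

\begin{proposition}
The constant $4$ in Theorem \ref{main} cannot be lowered, even for real $\psi$ and trivial $\cB$.
\end{proposition}

\begin{proof}
Let $G$ be the product of $\R^N$ with the pair groupoid on $N$ points, and let $\psi$ be the square of the norm of the first component. Then $A=C_0(\R^N,M_N)$. On smooth compactly supported functions, $-\Delta$ is the Laplacian and $\cL(a,a)=\sum_ja_j^*a_j$, where the $a_j$ are the partial derivatives of $a$. Fix $\epsilon>0$ and a smooth function $h$ on $[0,\infty)$, equal to $1$ near $0$, with $|h'|\le1$ and $0\le h(\rho)\le\max(1+\epsilon-\rho,0)$. Let $a(x)$ be the matrix whose first column is $h(|x|)x$ and whose other columns vanish. Then $\|a\|\le(1+\epsilon)^2/4$, and evaluation at $0$ gives $\|\cL(a,a)\|\ge N$. Moreover,
$$\|\Delta a\|=\sup_\rho|\rho h''(\rho)+(N+1)h'(\rho)|\le N+1+\sup_\rho\rho|h''(\rho)|.$$
Letting $N\to\infty$, we see that any valid constant is at least $4/(1+\epsilon)^2$.
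\end{proof}

\section{Regular maximal abelian subalgebras}

In this section no groupoid is given in advance. We let $A$ be a separable C*-algebra and $B$ a maximal abelian subalgebra which is \emph{regular}: it contains an approximate unit of $A$, and $A$ is generated by the normalizers of $B$, that is, the elements $n$ such that $nBn^*\cup n^*Bn\subset B$. We do not assume that there is a conditional expectation onto $B$.

\subsection{Presentations}

\begin{definition}
A \emph{presentation} of $(A,B)$ consists of a second countable Hausdorff \'etale groupoid $G$ with its counting measures, a continuous Fell line bundle $\cB$ over $G$, and a quotient map $q:C^*(G,\cB)\to A$ which sends $C_0(G^{(0)})$ isomorphically onto $B$.
\end{definition}

When there is a faithful conditional expectation onto $B$, that is, when $B$ is a Cartan subalgebra, the Weyl twist of \cite{cartan} gives a presentation in which $A$ is the reduced algebra. In general we use a partial representation of a free group, a device which we borrow from R. Exel \cite{exel}. This is the reason for allowing arbitrary admissible quotients above.

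\begin{lemma}\label{presentation}
The pair $(A,B)$ has a presentation, with $\cB$ trivial.
\end{lemma}

\begin{proof}
Write $B=C_0(X)$. For $U\subset X$ open, let $1_U\in A^{**}$ be the support projection of $C_0(U)$; note that $1_X=1$. Let $S$ be the set of $v\in A^{**}$ for which there is a homeomorphism $\theta:U\to V$ between open subsets of $X$ such that
$$v^*v=1_U,\qquad vv^*=1_V,\qquad vb=(b\circ\theta^{-1})v\in A\quad\text{for } b\in C_0(U).$$
Then $v$ determines $\theta$, and $v1_Wv^*=1_{\theta(W\cap U)}$ for $W$ open. It follows that $S$ is stable under adjoints and products, which correspond to the inversion and the composition of partial homeomorphisms.

If $n$ is a normalizer, then $n^*n,nn^*\in B$, and by \cite{kum} there is a homeomorphism $\theta:\{n^*n>0\}\to\{nn^*>0\}$ such that $n^*bn=(b\circ\theta)\,n^*n$ for $b\in B$. Hence the partial isometry in the polar decomposition of $n$ belongs to $S$. Choose a sequence of normalizers $n_j=v_j|n_j|$ generating $A$, and let $\Phi$ be the free group with one generator for each $j$. Substituting $v_j$ and $v_j^*$ for the $j$-th generator and its inverse in a reduced word $w$, we obtain $v_w\in S$ and a partial homeomorphism $\theta_w$ with domain $U_w$. The letters which cancel in a product $ww'$ contribute a projection $v_zv_z^*$, which can be moved to the right. Thus $v_wv_{w'}=v_{ww'}1_W$, where $W$ is the domain of $\theta_w\theta_{w'}$, and $(\theta_w)$ is a partial action of $\Phi$. Its groupoid
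$$G=\{(w,x)\in\Phi\times X:x\in U_w\},\qquad(w,\theta_{w'}(x))(w',x)=(ww',x),$$
is second countable, Hausdorff and \'etale. For $f\in C_c(G)$, put $f_w=f(w,\cdot)$ and $q(f)=\sum_wv_wf_w$. By the above relations, $q$ is a $*$-homomorphism into $A$. The Cauchy--Schwarz inequality gives
$$\|q(f)\|^2\le\Big\|\sum_wv_w|f_w|v_w^*\Big\|\,\Big\|\sum_w|f_w|\Big\|\le\|f\|_I^2,$$
so $q$ extends to $C^*(G)$. It is the identity on $C_0(X)$, and its range contains every $n_j$.
\end{proof}

\subsection{Semi-groups which fix the subalgebra}
For reduced algebras of twisted \'etale groupoids, the passage from completely positive bimodule maps to positive type functions is developed in \cite{kls}. The first part of the next proof is a variant of it which needs no expectation.

\begin{theorem}\label{masa}
Let $B$ be a regular maximal abelian subalgebra of a separable C*-algebra $A$, and let $T_t=e^{-t\Delta}$ be a strongly continuous semi-group of completely positive contractions of $A$ which fixes $B$ pointwise.
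\begin{enumerate}
\item For every presentation $(G,\cB,q)$ of $(A,B)$, there is a unique CNT function $\psi$ on $G$ such that $T_tq(f)=q(e^{-t\psi}\cdot f)$ for $f\in C_c(G,\cB)$ and $t\ge0$.
\item For every $\sigma>0$, $\dom\Delta^\sigma$ is a $*$-algebra on which \eqref{KP} holds. The Sauvageot pair over $\dom\Delta$ is given by the cocycle of $\psi$ as in Theorem \ref{main}; in particular, its derivation is closable.
\item If $B$ is a Cartan subalgebra, $(T_t)\mapsto\psi$ is a bijection from the set of these semi-groups onto the set of CNT functions on the Weyl groupoid.
\end{enumerate}
\end{theorem}

\begin{proof}
We identify $C_0(G^{(0)})$ with $B$. If $f$ is supported in an open bisection, then $f^*f\in B$ and $\|q(f)\|=\sup_\gamma\|f(\gamma)\|$; we identify such an $f$ with $q(f)$. Since $B$ lies in the multiplicative domain of $T_t$, each $T_t$ is a $B$-bimodule map.

Let $\gamma_0\in G$. Choose $g\in C_c(G,\cB)$ supported in an open bisection, with $\|g(\gamma)\|=1$ on an open neighborhood $W$ of $\gamma_0$. For $b\in B$, there is $b'\in B$ such that $b'\circ s=b\circ r$ on $\supp g$. Then $bg=gb'$ and $b'g^*=g^*b$, so
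$$b\,T_t(g)g^*=T_t(g)\,b'g^*=T_t(g)g^*\,b.$$
By maximality, $h_t=T_t(g)g^*$ belongs to $B$. If $f$ is supported in $W$, then $g^*f\in B$ and $f=g(g^*f)$, whence
$$T_tf=h_tf=(h_t\circ r)\cdot f.$$
This equation determines $h_t\circ r$ on $W$. These local functions therefore patch together to a function $\varphi_t$ on $G$, and a partition of unity gives $T_tq(f)=q(\varphi_t\cdot f)$ for all $f\in C_c(G,\cB)$. Since $t\mapsto h_t$ is norm continuous, $\varphi_t(\gamma)$ is jointly continuous.

Testing on sections supported in bisections, we find that $|\varphi_t|\le1$, $\varphi_0=1$ and $\varphi_{t+t'}=\varphi_t\varphi_{t'}$. Hence $\varphi_t=e^{-t\psi}$ for a unique function $\psi$, and $\re\psi\ge0$. This function is continuous because $(1+\psi)^{-1}=\int_0^\infty e^{-t}\varphi_t\,dt$. It vanishes on $G^{(0)}$ because $T_t$ fixes $B$, and $\psi(\gamma^{-1})=\overline{\psi(\gamma)}$ because $T_t$ preserves adjoints.

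Let $\gamma_1,\dots,\gamma_n\in G^x$, and choose sections $f_j$ supported in open bisections with $\|f_j(\gamma_j)\|=1$. The matrix $[f_j\,T_t(f_j^*f_k)\,f_k^*]$ is positive and has its entries in $B$. Its value at $x$ is $[\varphi_t(\gamma_j^{-1}\gamma_k)]$. Thus $\varphi_t$ is of positive type, and $\psi=\lim_{t\to0}(1-\varphi_t)/t$ is CNT. This proves (i).

A presentation exists by Lemma \ref{presentation}, and $A$ is admissible for $\psi$ since the $T_t$ are contractions. So (ii) follows from Theorems \ref{leibniz} and \ref{main}. In the case of (iii), $A$ is the reduced algebra of the Weyl twist, which is admissible for every CNT function by Proposition \ref{admissible}. The resulting semi-groups fix $B$, and (i) provides the inverse map.
\end{proof}

\end{document}
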